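# Ring structures on the intersection cohomology sheaves of arbitrary hypertoric varieties

Claude

*Autonomous unpublished manuscript*

> *Abstract.* Braden and Proudfoot showed that the equivariant intersection cohomology sheaf of a hypertoric variety is a ring object when the defining arrangement is central and unimodular. We treat all rational arrangements. The sheaf is a ring object, equivariantly or not, if and only if the matroid of every flat is regular, and the equivariant product is then unique. For every arrangement, the direct sum of this sheaf with certain twisted sectors, counted by the arithmetic Tutte polynomial, is a commutative ring object.

A rational hyperplane arrangement $\mathcal H$ determines a hypertoric variety $\mathfrak M$, a symplectic variety with an action of a torus $T$ [BD]. Proudfoot and Webster [PW] computed its intersection Betti numbers in the affine case. Braden and Proudfoot [BP] then gave $IH_T^\bullet(\mathfrak M)$ a combinatorial ring structure. When $\mathcal H$ is central and unimodular, they lifted it to the sheaf $\mathbf{IC}$ in the equivariant derived category [BP, Theorem 5.1]. In the same setting, McBreen and Proudfoot [MP] recovered the product on cohomology from quantum cohomology, equivariantly for an additional circle.

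Three questions about the hypotheses were left open in [BP, Remarks 5.3 and 5.24]: whether centrality can be dropped, whether $\mathbf{IC}$ carries some other product when $\mathcal H$ is not unimodular, and whether corrections from orbifold cohomology lead to a statement valid for all arrangements.

In this paper we answer all three. We show that $\mathbf{IC}$ is a ring object exactly when the hyperplanes through each point form a regular matroid (Theorem 4.1). This covers all unimodular arrangements, central or not, and many others. The equivariant product is then unique and commutative, it is equivariant for the additional circle, and we give a presentation of the resulting ring. In all remaining cases there is no unital associative product, even in the non-equivariant derived category.

We also construct the orbifold correction. For every rational arrangement, adding explicit multiples of the IC sheaves of the smaller strata to $\mathbf{IC}$ produces a commutative ring object (Theorem 3.1). Nothing is added in the unimodular case. The cohomology ring of this object maps onto the combinatorial ring of [BP], which therefore comes from a product of sheaves for every $\mathcal H$.

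We control morphisms stratum by stratum using parity vanishing, as in [BP, §5.1]; see also [JMW]. The additional circle [HP] turns classes on a stratum into functions on chambers, an idea due to Moseley [Mos]. The new ingredient is a model for the stalks by rational functions on the dual torus, whose numerators are supported in zonotopes. It was suggested by the relations in [MP]. Our analysis of it is related to the partial fraction expansions of Szenes and Vergne [SV] and of De Concini and Procesi [DP]. We work in triangulated categories and do not consider higher coherences, nor the conjecture of [Pr] on nonabelian quotients.

## 1. Sheaves on hypertoric varieties

In this section we compute the cohomology of the strata and give a criterion for constructing morphisms of sheaves. Coefficients are real. An element of cohomological degree $2d$ is said to have **weight** $d$. Hilbert series record weights in a variable $q$, and we put $u=q/(1-q)$.

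### 1.1 Arrangements and hypertoric varieties

Let $I$ be a finite ordered set, $V\subset\mathbb R^I$ a rational affine subspace, and $V_0$ its translate through the origin. We assume that the coordinates restrict to nonzero forms $a_i\in V_0^*$. The arrangement $\mathcal H$ consists of the hyperplanes $\{p\in V\mid p_i=0\}$. Ranks, bases and circuits refer to the vectors $a_i$.

The **flats** are the sets $F(p)=\{i\mid p_i=0\}$ for $p\in V$. They form a poset $L$ under inclusion. Put $\langle F\rangle=\{v\in V_0\mid v_i=0\text{ for }i\in F\}$.

Define $\Psi\colon T^*\mathbb C^I\to\mathbb R^I\times\mathbb C^I$ by $\Psi(z,w)=(|z_i|^2-|w_i|^2,\,2z_iw_i)_{i\in I}$. Let $K\subset U(1)^I$ be the subtorus with Lie algebra $V_0^\perp$, and set
$$\mathfrak M=\Psi^{-1}(V\times V_0^{\mathbb C})/K,\qquad T=U(1)^I/K.$$
The induced map $\mu\colon\mathfrak M\to V\times V_0^{\mathbb C}$ is the quotient by $T$. Write $\mu_i\colon\mathfrak M\to\mathbb R\times\mathbb C$ for its components.

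The stratum $S_F$ is the set where $\mu_i$ vanishes exactly for $i\in F$. It has complex codimension $2\operatorname{rk}F$, and its closure is the hypertoric variety of the restriction of $\mathcal H$ to $F$. Its points have stabilizer $T_F$, the image of $U(1)^F$ [BP, §2.3]. By an **open set** we mean an open union of strata, for example $U_F=\bigcup_{E\le F}S_E$.

Let $\mathbb T=T\times U(1)$, where the circle scales $w$. Cohomology is $\mathbb T$-equivariant unless otherwise indicated. Thus $H^\bullet(pt)=A[\hbar]$, where $A=\operatorname{Sym}V_0$.

For $J\subset I$, let $A_J\subset\mathbb R[x_i\mid i\in J]$ be the subalgebra generated by the forms $\sum_{i\in J}v_ix_i$ with $v\in V_0$. It is a polynomial ring in $\operatorname{rk}J$ variables, and $A_I=A$.

A **ring object** is an object $\mathbf B$ with an associative product $\mathbf B\otimes\mathbf B\to\mathbf B$ and a two-sided unit. For the sheaves we consider, $H^0$ is spanned by a natural class $1$, and we normalize the unit to be this class.

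### 1.2 The cohomology of a stratum

There is a unique class in $H^2_{U(1)}((\mathbb R\times\mathbb C)\smallsetminus0)$ that restricts to $0$ on the positive real axis and to $\hbar$ on the negative one. For $i\notin F$, let $x_i\in H^2(U_F)$ be its pullback by $\mu_i$.

Accordingly, put $x_i(p)=0$ if $p_i>0$ and $x_i(p)=\hbar$ if $p_i<0$. Let $VG_F$ be the $\mathbb R[\hbar]$-algebra of $\mathbb R[\hbar]$-valued functions on $\{p\in V\mid F(p)=F\}$ generated by the $x_i$ with $i\notin F$.

**Lemma 1.1.** *If $p\in V$ and $F(p)=F$, then $H^\bullet(\mu^{-1}(p))=A_F[\hbar]$. Restriction to these orbits gives an isomorphism*
$$B_F:=H^\bullet(S_F)\cong A_F\otimes VG_F,$$
*under which $v\in V_0$ maps to $\sum_{i\in I}v_ix_i$. Equivariant local systems on $S_F$ are constant.*

**Proof.** The stabilizer in $U(1)^I\times U(1)$ of a point of $\Psi^{-1}(p)$ surjects onto the stabilizer in $\mathbb T$ of its image. Its Lie algebra is defined by the equations $x_i=x_i(p)$ for $i\notin F$. This proves the first statement and computes the restriction of $v$ to $\mu^{-1}(p)$.

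The space $S_F/T$ is a complement of affine subspaces of codimension three, so it is simply connected. By induction using the Gysin sequence for deleting one subspace, its ordinary cohomology is generated by the $x_i$. Its $U(1)$-equivariant cohomology is therefore free over $\mathbb R[\hbar]$, and localization identifies it with $VG_F$; compare [Mos].

The Borel space of $S_F$ fibers over that of $S_F/T$ with fiber $BT_F$, so it is simply connected. The classes $v-\sum_{i\notin F}v_ix_i$, for $v$ in a complement to $\langle F\rangle$, freely generate the cohomology of the fiber. They restrict to $\sum_{i\in F}v_ix_i$ on every $\mu^{-1}(p)$. The Leray–Hirsch theorem finishes the proof. $\square$

### 1.3 Morphisms and strata

Call an equivariant complex **even** if its restriction to each stratum is a finite sum of even shifts of the constant sheaf. On $S_F$, cohomology identifies such sums, together with their morphisms and tensor products, with evenly graded free $B_F$-modules of finite rank.

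Let $\mathbf{IC}_E$ be the intersection cohomology sheaf of $\overline{S_E}$, normalized to be $\mathbb R[-2\operatorname{rk}E]$ on $S_E$. Thus $\mathbf{IC}=\mathbf{IC}_\varnothing$. Let $j_F$ be the inclusion of $S_F$.

By [PW, Theorem 4.3] and [BP, Corollary 4.4], the stalk of $\mathbf{IC}_E$ on $S_F$ vanishes in odd degrees. Its Hilbert series is $q^{\operatorname{rk}E}$ times the $h$-polynomial of the broken circuit complex of the interval $[E,F]$. By duality, the costalks also vanish in odd degrees. Since $B_F$ has no odd part, both $j_F^*\mathbf{IC}_E$ and $j_F^!\mathbf{IC}_E$ split into even shifts of the constant sheaf.

Write $n(E,E')$ for the absolute value of the Möbius function of $L$. These numbers count the faces of broken circuit complexes [Bj], so
$$\operatorname{Hilb}H^\bullet(S_F;\mathbf{IC}_E)=\operatorname{Hilb}(VG_F)\sum_{E\le E'\le F}n(E,E')\,u^{\operatorname{rk}E'}.\tag{1.1}$$
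For $E<F$, the support conditions give
$$j_F^*\mathbf{IC}_E\text{ has generators of weight}<\operatorname{rk}F,\qquad j_F^!\mathbf{IC}_E\text{ has generators of weight}>\operatorname{rk}F.\tag{1.2}$$

**Lemma 1.2.** *Let $\mathbf C$ be a finite sum of sheaves $\mathbf{IC}_E$. The following hold for both $\mathbb T$ and $T$.*

*(a) If $j$ is the inclusion of $U_F\smallsetminus S_F$ in $U_F$, there is an exact sequence*
$$0\to H^\bullet(S_F;j_F^!\mathbf C)\to H^\bullet(S_F;\mathbf C)\xrightarrow{\ \partial\ }H^\bullet(S_F;j_*j^*\mathbf C)\to0.$$

*(b) Over any open set, a morphism from an even object $\mathbf B$ to a shift of $\mathbf C$ is determined by its restrictions to the strata. In particular, so is a cohomology class of $\mathbf C$.*

**Proof.** For each $E<F$, choose $v\in\langle E\rangle\smallsetminus\langle F\rangle$. The image of $v$ in $B_E$ lies in $VG_E$ and takes finitely many values $c\hbar$. Hence $g_E=\prod_c(v-c\hbar)$ vanishes on $S_E$.

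On the other hand, $v$ has nonzero image in $A_F$. So $g_E$ is monic in one of the variables of $A_F$, and is a nonzerodivisor on both $B_F$ and $H_T^\bullet(S_F)=B_F/\hbar$.

The product of the $g_E$ vanishes on $U_F\smallsetminus S_F$, so it kills the third term in (a). By the long exact sequence it kills the kernel of the first map. That kernel lies in a free module and must be zero. This proves (a).

For (b), let $S_F$ be closed in the given open set, and take a morphism that vanishes on all strata. By induction it vanishes off $S_F$, so it comes from $\operatorname{Hom}^\bullet(j_F^*\mathbf B,j_F^!\mathbf C)$. By (a), this group injects into $\operatorname{Hom}^\bullet(j_F^*\mathbf B,j_F^*\mathbf C)$. $\square$

**Lemma 1.3.** *Let $\mathbf B$ and $\mathbf C$ be as above. Let $(\beta_k)$ and $(\gamma_k)$ be families of classes in $H^\bullet(\mathfrak M;\mathbf B)$ and $H^\bullet(\mathfrak M;\mathbf C)$, with $\beta_k$ and $\gamma_k$ of the same even degree. Suppose that for every $F$ the $\beta_k$ generate $H^\bullet(S_F;\mathbf B)$, and that $\beta_k\mapsto\gamma_k$ defines a $B_F$-linear map to $H^\bullet(S_F;\mathbf C)$. Then there is a unique morphism $\mathbf B\to\mathbf C$ taking each $\beta_k$ to $\gamma_k$.*

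**Proof.** Finitely many of the $\beta_k$ generate on all strata. They give a triangle $\mathbf K\to\mathbf F\to\mathbf B$, where $\mathbf F$ is a sum of even shifts of the constant sheaf. On each stratum the second map is a surjection of free modules and therefore splits. So $\mathbf K$ is even.

The morphism $\mathbf F\to\mathbf C$ given by the corresponding $\gamma_k$ kills $\mathbf K$ on each stratum, hence globally by Lemma 1.2(b). It therefore factors through $\mathbf B$. The resulting morphism induces the prescribed maps on strata, and the remaining assertions follow from Lemma 1.2(b). $\square$

## 2. Rings attached to zonotopes

We next construct the rings that will appear as stalks. An **integral structure** is a full lattice $N\subset V_0^*$ together with a positive multiple $b_i\in N$ of each $a_i$. In the **standard** integral structure, $N$ is the cocharacter lattice of $T$ and $b_i=a_i$. Other choices will be needed in Section 4.

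Fix an integral structure. For $S\subset I$, put
$$N_S=N\cap\operatorname{span}\{b_i\mid i\in S\},\qquad \Gamma_S=N_S\Big/\sum_{i\in S}\mathbb Zb_i,\qquad d(S)=|\Gamma_S|.$$
We write $\delta_i$ for the standard basis vectors of $\mathbb Z^I$.

### 2.1 Orlik–Terao algebras

For $J\subset I$, let $R(J)$ be the algebra of rational functions on $V_0$ generated by $e_i=1/b_i$ for $i\in J$, each of weight one. It is an $A_J$-algebra via $x_i\mapsto e_i$. A broken circuit is a circuit with its least element removed.

We use three results of Proudfoot and Speyer [PS, Theorem 4 and Propositions 5 and 7]:

- The monomials whose support contains no broken circuit of $J$ form a basis of $R(J)$.
- $R(J)$ is Cohen–Macaulay of dimension $\operatorname{rk}J$, with $h$-polynomial of degree at most $\operatorname{rk}J$.
- At every complex point of its spectrum, there is a $v\in V_0^{\mathbb C}$ such that each nonzero coordinate $e_i$ equals $1/b_i(v)$.

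Let $R^\circ(J)$ be the ideal spanned by the monomials whose support has full rank. Straightening a monomial preserves the span of its support. Hence $R(J)=\bigoplus_{J'}R^\circ(J')$, where $J'$ runs over the flats of the matroid on $J$.

**Lemma 2.1.** *The $A_J$-module $R^\circ(J)$ is free, with generators of weight $\operatorname{rk}J$.*

**Proof.** Put $s=\operatorname{rk}J$. We first adapt the argument of [PS, Proposition 7]. At a nonzero point of the spectrum, with $v$ as above, $\sum v_ie_i$ is a nonempty sum of the positive numbers $a_i/b_i$. Thus $R(J)$ is finite over $A_J$. Being Cohen–Macaulay, it is free, with generators of weight at most $s$.

The quotient $R(J)/R^\circ(J)$ is filtered by the modules $R^\circ(J')$ for $J'\ne J$. On each of these, $A_J$ acts through its quotient $A_{J'}$. By induction, $\operatorname{Tor}_1^{A_J}(R^\circ(J'),\mathbb R)$ lies in weight $\operatorname{rk}J'+1\le s$. The long exact sequence for Tor shows that $R^\circ(J)$ is generated in weights at most $s$.

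By the monomial basis, its Hilbert series is a multiple of $q^s/(1-q)^s$. It is therefore generated in weight $s$ and free. $\square$

### 2.2 Rational functions on the dual torus

Write $t^\lambda$, for $\lambda\in N$, for the characters of $\operatorname{Hom}(N,\mathbb C^*)$. Given $\kappa\in\mathbb N^I$, consider the zonotope $Z(\kappa)=\sum_i[0,\kappa_ib_i]$. For $\lambda\in Z(\kappa)\cap N$, define
$$[\kappa,\lambda]=\hbar^{|\kappa|}\,t^\lambda\prod_i(1-t^{b_i})^{-\kappa_i}.$$
Let $Q_F$ be the $\mathbb R[\hbar]$-span of these functions for $\kappa$ supported in the flat $F$. It is a ring, graded by the power of $\hbar$. It is an $A_F[\hbar]$-algebra via $x_i\mapsto[\delta_i,0]$.

**Proposition 2.2.** *The $A_F[\hbar]$-module $Q_F$ is generated in weights at most $\operatorname{rk}F$, and*
$$\operatorname{Hilb}(Q_F/\hbar)=\sum_{S\subset F}(-1)^{|S|-\operatorname{rk}S}\,d(S)\,u^{\operatorname{rk}S}.$$

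The proof rests on a connectivity property of zonotopes.

**Lemma 2.3.** *Let $\kappa$ have support $S$, and define $\pi\colon\mathbb R^S\to V_0^*$ by $\pi(\delta_i)=b_i$. For any $\lambda\in V_0^*$, the set $\{c\in\mathbb Z^S\mid\lambda+\pi(c)\in Z(\kappa)\}$ is connected by steps $\pm\delta_i$.*

**Proof.** This set is the union, over $\gamma\in\pi^{-1}(\lambda)$, of the sets
$$X_\gamma=\{c\in\mathbb Z^S\mid 0\le\gamma_i+c_i\le\kappa_i\text{ for all }i\}.$$
Each $X_\gamma$ is a nonempty product of integer intervals, and $X_{\gamma'}\subset X_\gamma$ for $\gamma'$ near $\gamma$. So the component containing $X_\gamma$ is locally constant in $\gamma$. It is therefore constant on the affine space $\pi^{-1}(\lambda)$. $\square$

**Proof of Proposition 2.2.** By Nakayama's lemma, it suffices to study $\overline Q=(Q_F/\hbar)\otimes\mathbb C$.

A **layer** $W$ consists of a flat $E\le F$ and a character $\zeta_W$ of $N_E$ such that $I_W=\{i\in E\mid\zeta_W(b_i)=1\}$ has the same rank as $E$. A subset of $I_W$ of this rank is said to **span** $W$. The layers spanned by $S$ correspond to the characters of $\Gamma_S$.

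*Generators.* Let $\kappa$ have support $S$, and let $i\in S$. If $\lambda$ and $\lambda+b_i$ are lattice points of $Z(\kappa)$, then $\lambda\in Z(\kappa-\delta_i)$ by convexity, and
$$[\kappa,\lambda]-[\kappa,\lambda+b_i]=\hbar\,[\kappa-\delta_i,\lambda].$$
By Lemma 2.3, the image of $[\kappa,\lambda]$ in $\overline Q$ depends only on the class of $\lambda$ in $\Gamma_S$. Every class occurs, as one sees by taking fractional parts of coefficients. Fourier inversion on $\Gamma_S$ now defines elements $e_W^\kappa\in\overline Q$ such that
$$[\kappa,\lambda]=\sum_{W\text{ spanned by }S}\zeta_W(\lambda)\,e_W^\kappa .$$

*Relations.* Let $C\subset S$ be a circuit, with integral relation $\sum_{i\in C}c_ib_i=0$. We claim that
$$\sum_{i\in C}c_i\,e_W^{\kappa-\delta_i}=0\quad\text{for every }W\text{ spanned by }S.\tag{2.1}$$

Take $\lambda\in Z(\kappa)\cap N$, and write it as the sum of a point of $Z(\kappa|_C)$ and a point of $Z(\kappa|_{S\smallsetminus C})$. Apply Lemma 2.3 to the first point and a path from $0$ to $c$. We obtain a closed path in $Z(\kappa)$, based at $\lambda$, with steps $\pm b_i$ for $i\in C$. Its net number of steps in direction $b_i$ is $c_i$. Telescoping along the path gives an identity
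$$\sum_{i\in C}(1-t^{b_i})\,g_i=0.$$
Here $g_i$ is a Laurent polynomial whose coefficients sum to $c_i$. Its exponents lie in $Z(\kappa-\delta_i)$ and have the same class in $\Gamma_S$ as $\lambda$.

Let $\zeta$ be the character of a layer spanned by the support of $\kappa-\delta_i$; it is a character of $N_S$. If $\zeta(b_i)=1$, then $g_i(\zeta)=c_i\zeta(\lambda)$. Otherwise, evaluating the identity at $\zeta$ gives $g_i(\zeta)=0$. Multiplying the identity by $\hbar^{|\kappa|-1}\prod_j(1-t^{b_j})^{-\kappa_j}$ therefore yields
$$\sum_{W\text{ spanned by }S}\zeta_W(\lambda)\sum_{i\in C}c_i\,e_W^{\kappa-\delta_i}=0.$$
Varying $\lambda$ proves (2.1).

*A basis.* Suppose that the support of $\kappa$ spans $W$ and contains a broken circuit $C\smallsetminus\{j\}$ of $I_W$. Relation (2.1), applied to $\kappa+\delta_j$, expresses $e_W^\kappa$ in terms of lexicographically larger exponents. Hence $\overline Q$ is spanned by those $e_W^\kappa$ whose support is a basis of $I_W$ containing no broken circuit of $I_W$.

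To see that these are independent, take a character $\zeta$ of $N$, and put $I_\zeta=\{i\in F\mid\zeta(b_i)=1\}$. Substitute $t^\lambda=\zeta(\lambda)\exp(-\hbar\lambda(v))$ for generic $v\in V_0$, and let $\hbar\to0$. This defines a ring homomorphism
$$\rho_\zeta\colon\overline Q\to R(I_\zeta)\otimes\mathbb C,\qquad [\kappa,\lambda]\mapsto\begin{cases}\zeta(\lambda)e^\kappa&\text{if }\operatorname{supp}\kappa\subset I_\zeta,\\0&\text{otherwise.}\end{cases}\tag{2.2}$$
It sends $e_W^\kappa$ to $e^\kappa$ if $\zeta$ extends $\zeta_W$, and to zero otherwise. In the first case, $I_W$ is a flat of the matroid on $I_\zeta$. The surviving members of our spanning set thus map to distinct members of the monomial basis. Every $\zeta_W$ extends to $N$, so the spanning set is a basis.

By Whitney's theorem [Bj], the number of bases of $I_W$ containing no broken circuit is $\sum_{S\text{ spans }W}(-1)^{|S|-\operatorname{rk}S}$. Each $S$ spans $d(S)$ layers, which gives the Hilbert series.

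*The module structure.* From the definition, $x_ie_W^\kappa=\sum_{W'}e_{W'}^{\kappa+\delta_i}$. The sum is over the layers spanned by $\operatorname{supp}\kappa\cup\{i\}$ whose characters extend $\zeta_W$. Filter $\overline Q$ by the rank of the layer. The subquotients are sums of the modules $R^\circ(I_W)\otimes\mathbb C$, on which $x_i$ acts by $e_i$ for $i\in I_W$ and by zero otherwise. Lemma 2.1 now gives the bound on generators. $\square$

### 2.3 Fractional monomials

To compare different flats, we write all the $Q_F$ as quotients of one ring. Let $P$ be the monoid algebra over $\mathbb R[\hbar]$ with basis
$$x^\alpha y^\beta,\qquad \alpha,\beta\in\mathbb R_{\ge0}^I,\quad\alpha+\beta\in\mathbb N^I,\quad\textstyle\sum_i\beta_ib_i\in N.$$
The weight of $x^\alpha y^\beta$ is $|\alpha+\beta|$. The ring $P$ contains $A[\hbar]$. Let $P_F$ be the $\mathbb R[\hbar]$-span of the monomials supported in $F$.

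For $p\in V$ with $F(p)=F$, define $\operatorname{ev}_p\colon P\to Q_F$ as follows. A monomial maps to zero if, for some $i$, either $p_i>0$ and $\alpha_i>0$, or $p_i<0$ and $\beta_i>0$. Otherwise its exponents outside $F$ are integers, and we put
$$\operatorname{ev}_p(x^\alpha y^\beta)=\prod_{i\notin F}\hbar^{\alpha_i}(-\hbar)^{\beta_i}\cdot\Big[(\alpha+\beta)|_F,\ \sum_{i\in F}\beta_ib_i\Big].$$
This is a homomorphism of $\mathbb R[\hbar]$-algebras. It maps $P_F$ onto $Q_F$ and kills each $x_i-y_i-\hbar$.

Let $\operatorname{ev}_F(f)$ be the function $p\mapsto\operatorname{ev}_p(f)$ on $\{p\mid F(p)=F\}$. Since $Q_F$ is flat over $\mathbb R[\hbar]$, we may regard the $B_F$-algebra
$$\widehat Q_F=Q_F\otimes_{\mathbb R[\hbar]}VG_F$$
as a ring of $Q_F$-valued functions on the same set.

Each $\xi\in V_0$ defines a flow $t^\lambda\mapsto s^{\lambda(\xi)}t^\lambda$, for $s>0$. Write $\lim_\xi$ for the limit of a function under this flow as $s\to\infty$.

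**Lemma 2.4.** *Let $F=F(p)$.*

*(a) For every $f\in P$ there is an $f'\in P_F[x_i\mid i\notin F]$ with $\operatorname{ev}_E f=\operatorname{ev}_E f'$ for all $E\le F$. In particular, $\operatorname{ev}_F$ is a surjection of $A[\hbar]$-algebras $P\to\widehat Q_F$.*

*(b) Each $\lim_\xi$ is a well-defined endomorphism of $Q_F$. We have $\operatorname{ev}_{p+\xi}f=\lim_\xi\operatorname{ev}_pf$ whenever $\xi$ is small or $f\in P_F$.*

*(c) The ideal $\omega_F=\bigcap_{\xi\notin\langle F\rangle}\ker(\lim_\xi)$ of $Q_F$ vanishes in weights less than $\operatorname{rk}F$.*

**Proof.** For (a), a monomial with $\alpha_i\beta_i\ne0$ for some $i\notin F$ is killed by all these $\operatorname{ev}_E$. In any other monomial the exponents outside $F$ are integers, and we replace $y_i$ by $x_i-\hbar$ for $i\notin F$.

For (b), the function $[\alpha+\beta,\sum\beta_ib_i]$ behaves under the flow like the power of $s$ with exponent
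$$-\sum_{\xi_i>0}\alpha_i\,b_i(\xi)+\sum_{\xi_i<0}\beta_i\,b_i(\xi)\le0.$$
If this exponent is negative, the limit is zero. If it is zero, each index with $\xi_i>0$ contributes $(-\hbar)^{\beta_i}$, and each index with $\xi_i<0$ contributes $\hbar^{\alpha_i}$. This is the rule defining $\operatorname{ev}_{p+\xi}$.

For (c), take $g\in\omega_F$ of weight less than $\operatorname{rk}F$. No $\kappa$ occurring in $g$ has support of full rank. So $g=g_1+\dots+g_k$, where $g_j\in Q_F$ is invariant under the flow of some $\xi^j\notin\langle F\rangle$. The operator $1-\lim_{\xi^1}$ fixes $g$ and kills $g_1$. It preserves the invariance of the other terms, because the flows commute. Induction on $k$ gives $g=0$. $\square$

## 3. The orbifold IC sheaf

For a flat $F$, put
$$\nu_F=\sum_{S\subset F}(-1)^{\operatorname{rk}F-|S|}\,d(S).$$
This is the constant term of the arithmetic Tutte polynomial of the vectors $(b_i)_{i\in F}$ in $N_F$. It is nonnegative because all coefficients of that polynomial are [Moc, Theorem 3.5]. Define
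$$\mathbf O=\bigoplus_{F\in L}\mathbf{IC}_F^{\oplus\nu_F}.$$
Since $\nu_\varnothing=1$, this object contains one copy of $\mathbf{IC}$.

We recall the combinatorial ring of [BP]. For the standard integral structure, the rings $R(F)$ form a sheaf $\mathcal R$ on $L$, whose restriction maps set variables to zero. There is a functor $\operatorname{Loc}$ from constructible $T$-equivariant complexes to sheaves on $L$. Its stalk at $F$ is the $T$-equivariant cohomology along an orbit in $S_F$, and global cohomology classes give global sections. The sheaf of modules $\mathcal R$ is indecomposable and has only scalar automorphisms. Moreover $\operatorname{Loc}\mathbf{IC}\cong\mathcal R$, and this induces $IH_T^\bullet(\mathfrak M)\cong\mathcal R(L)$ [BP, Theorem 2.7 and Proposition 3.11].

**Theorem 3.1.** *Let $\mathcal H$ be any rational arrangement, with any integral structure.*

*(a) The sheaf $\mathbf O$ is a commutative ring object in $D^b_{\mathbb T}(\mathfrak M)$.*

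*(b) There is a surjection of graded $A[\hbar]$-algebras $\phi\colon P\to H^\bullet(\mathfrak M;\mathbf O)$ with kernel $\bigcap_p\ker\operatorname{ev}_p$. If $\mathcal H$ is central, then $H^\bullet(\mathfrak M;\mathbf O)\cong Q_I$.*

*(c) For the standard integral structure, $x^\alpha y^\beta\mapsto e^{\alpha+\beta}$ defines a ring homomorphism $H_T^\bullet(\mathfrak M;\mathbf O)\to\mathcal R(L)$. Its restriction to $IH_T^\bullet(\mathfrak M)$ is the isomorphism of Braden and Proudfoot.*

**Remark 3.2.** Take the standard integral structure. If $\mathcal H$ is unimodular, then every $d(S)$ is $1$, so $\mathbf O=\mathbf{IC}$.

If instead $\mathcal H$ is simple, then $\mathfrak M$ is an orbifold. By inclusion–exclusion, $\nu_F$ counts the lattice points in the open parallelepiped spanned by $(a_i)_{i\in F}$. These index the twisted sectors supported on $\overline{S_F}$, each of which has age $\operatorname{rk}F$. The cohomology of $\mathbf O$ is then additively the Chen–Ruan cohomology computed in [GH, JT]. This is why we regard the extra summands as orbifold corrections.

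We will first identify the cohomology of $\mathbf O$ along each stratum with $\widehat Q_F$, compatibly with global classes. Lemma 1.3 will then produce the product.

### 3.1 Cohomology along the strata

**Proposition 3.3.** *There are isomorphisms of graded $B_F$-modules $\psi_F\colon\widehat Q_F\to H^\bullet(S_F;\mathbf O)$ and a graded $A[\hbar]$-linear surjection $\phi\colon P\to H^\bullet(\mathfrak M;\mathbf O)$ such that $\phi(1)=1$ and*
$$\phi(f)|_{S_F}=\psi_F(\operatorname{ev}_Ff)\quad\text{for all }f\text{ and }F.$$

**Proof.** We add one stratum at a time. On $S_\varnothing$ we have $\widehat Q_\varnothing=B_\varnothing$, and we let $\psi_\varnothing$ be the identity.

Suppose that the statement holds over an open set $U$, and that $U\sqcup S_F$ is open. Put $r=\operatorname{rk}F$. In the notation of Lemma 1.2(a), let
$$M=H^\bullet(S_F;\mathbf O),\qquad D=H^\bullet(S_F;j_*j^*\mathbf O),$$
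so that $\partial\colon M\to D$ is surjective. Let $\sigma\colon P\to D$ be the composite of $\phi$ with the restrictions
$$H^\bullet(U;\mathbf O)\to H^\bullet(U_F\smallsetminus S_F;\mathbf O)\to D.$$

*Step 1: $\sigma$ factors through a $B_F$-linear map $\bar\sigma\colon\widehat Q_F\to D$.* Applying Lemma 1.2(b) on $U_F\smallsetminus S_F$ gives two facts:

1. If $\operatorname{ev}_Ef=0$ for all $E<F$, then $\sigma(f)=0$.
2. If $i\notin F$, then $\sigma(x_if)=x_i\sigma(f)$. Here we use that $x_i$ is a class on all of $U_F$.

By the first fact and Lemma 2.4(a), we may restrict attention to $P_F[x_i\mid i\notin F]$. On this ring, the kernel of $\operatorname{ev}_F$ is generated by the kernels of
$$P_F\to Q_F\qquad\text{and}\qquad\mathbb R[\hbar][x_i\mid i\notin F]\to VG_F.$$
The ideal generated by the first kernel is killed by every $\operatorname{ev}_E$, by Lemma 2.4(b), and hence by $\sigma$. The ideal generated by the second is killed by $\sigma$ because of the second fact. Thus $\bar\sigma$ exists. It is linear over $A[\hbar]$ and the $x_i$ with $i\notin F$, and these generate $B_F$.

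*Step 2: $\ker\bar\sigma\subset\omega_F\otimes_{\mathbb R[\hbar]}VG_F$.* For $F(p')=E<F$, evenness of $\mathbf O$ gives
$$H^\bullet(\mu^{-1}(p');\mathbf O)\cong\widehat Q_E\otimes_{B_E}A_E[\hbar]=Q_E,\qquad\phi(f)\mapsto\operatorname{ev}_{p'}f.\tag{3.1}$$
Suppose that $\sigma(f)=0$, and let $F(p)=F$. The cohomology of $j_*j^*\mathbf O$ along the compact orbit $\mu^{-1}(p)$ is the direct limit of its cohomology on invariant neighborhoods. Hence $\phi(f)$ vanishes on the complement of $S_F$ in some such neighborhood.

By (3.1), $\operatorname{ev}_{p+\xi}f=0$ for all small $\xi\notin\langle F\rangle$. Lemma 2.4(b) then gives $\operatorname{ev}_pf\in\omega_F$. The quotient $Q_F/\omega_F$ is torsion-free over $\mathbb R[\hbar]$, so an element of $(Q_F/\omega_F)\otimes_{\mathbb R[\hbar]}VG_F$ that vanishes at every $p$ is zero. This proves the inclusion.

In particular, $\bar\sigma$ is injective in weights less than $r$, by Lemma 2.4(c).

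*Step 3: $M$ and $\widehat Q_F$ have the same Hilbert series.* Möbius inversion of the definition of $\nu$ gives
$$\sum_{E\le E'}\nu_E\,n(E,E')=\sum_{S\subset E',\ \operatorname{rk}S=\operatorname{rk}E'}(-1)^{|S|-\operatorname{rk}S}\,d(S).$$
(Compare the convolution formula of [BL].) Now combine (1.1) with Proposition 2.2, using that $Q_F$ is free over $\mathbb R[\hbar]$.

*Step 4: construction of $\psi_F$.* Write $M=M'\oplus M''$, where $M'$ comes from the summands $\mathbf{IC}_E$ with $E<F$, and $M''$ from the copies of $\mathbf{IC}_F$. The module $M''$ is free on $\nu_F$ generators of weight $r$, and $\partial M''=0$. By (1.2), $M'$ is free on generators of weight less than $r$, and the surjection $\partial\colon M'\to D$ is bijective in weights at most $r$.

Steps 2 and 3 now show that $\bar\sigma$ is bijective in weights less than $r$. We can therefore lift the generators of $M'$ to obtain a map $\chi\colon M'\to\widehat Q_F$ with $\bar\sigma\chi=\partial$. It follows that $\bar\sigma$ is surjective. By Step 3, its kernel has dimension $\nu_F$ in weight $r$. Extend $\chi$ to $M$ by sending the generators of $M''$ to a basis of this space.

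We still have $\bar\sigma\chi=\partial$, and $\chi$ is now surjective in weights at most $r$. By Proposition 2.2 it is surjective, and by Step 3 it is an isomorphism. Put $\psi_F=\chi^{-1}$.

Since $\partial\psi_F(\operatorname{ev}_Ff)=\sigma(f)$, the Mayer–Vietoris sequence
$$H^\bullet(U\cup S_F;\mathbf O)\to H^\bullet(U;\mathbf O)\oplus M\to D$$
extends $\phi(f)$ over $S_F$ with the required restriction. The extension is unique by Lemma 1.2(b), so it is $A[\hbar]$-linear in $f$.

*Step 5: the extended $\phi$ is surjective.* By induction, it suffices to consider a class that vanishes on $U$. Its restriction to $S_F$ is $\psi_F(g)$ for some $g\in\ker\bar\sigma$.

By Step 2, we can write $g=\operatorname{ev}_F(f)$ with $f=\sum f_kh_k$. Here each $f_k\in P_F$ maps into $\omega_F$, and each $h_k$ is a polynomial in $\hbar$ and the $x_i$ with $i\notin F$. If $F(p)=F$ and $\mu^{-1}(p')\subset U$, then $p'-p\notin\langle F\rangle$, so $\operatorname{ev}_{p'}f_k=0$ by Lemma 2.4(b). Thus $\phi(f)$ agrees with our class on every stratum, and is equal to it. $\square$

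### 3.2 Proof of Theorem 3.1

The object $\mathbf O\otimes\mathbf O$ is even, and its cohomology along $S_F$ is $\widehat Q_F\otimes_{B_F}\widehat Q_F$. This module is generated by the global classes $\phi(f)\otimes\phi(g)$. Multiplication in $\widehat Q_F$ carries them to the restrictions of $\phi(fg)$. Lemma 1.3 therefore gives a unique morphism
$$m\colon\mathbf O\otimes\mathbf O\to\mathbf O\quad\text{with}\quad m(\phi(f)\otimes\phi(g))=\phi(fg).$$
The unit, commutativity and associativity axioms are equalities of morphisms from even objects to $\mathbf O$. They hold on every stratum, so they hold by Lemma 1.2(b). This proves (a).

The same lemma gives the kernel of $\phi$. If $\mathcal H$ is central, then every $\operatorname{ev}_p$ factors through $\operatorname{ev}_0$ by Lemma 2.4(b). This proves (b).

For (c), reducing (3.1) modulo $\hbar$ gives $(\operatorname{Loc}\mathbf O)(F)=Q_F/\hbar$. The global section defined by $\phi(f)$ has value $\operatorname{ev}_pf$ at $F(p)$, and these sections surject onto every stalk.

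Let $\rho_1$ be the map (2.2) for the trivial character; it is defined over $\mathbb R$. It takes $\operatorname{ev}_p(x^\alpha y^\beta)$ to $e^{\alpha+\beta}$ if the monomial is supported in $F(p)$, and to zero otherwise. Hence the maps $\rho_1$ form a morphism of sheaves of algebras $\operatorname{Loc}\mathbf O\to\mathcal R$, which induces the stated homomorphism.

The composite $\mathcal R\cong\operatorname{Loc}\mathbf{IC}\to\operatorname{Loc}\mathbf O\to\mathcal R$ is the identity at the flat $\varnothing$. It is an automorphism because $\mathcal R$ is indecomposable. It is therefore a scalar, and so it is the identity. $\square$

**Remark 3.4.** By Lemma 1.3, any two choices of $\phi$ in Proposition 3.3 differ by a unique automorphism of $\mathbf O$. The ring object together with $\phi$ is therefore canonical.

**Example 3.5.** Take the central arrangement with normal vectors $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$ in $\mathbb Z^2$. Then $\nu_I=1-4+7-4+1=1$, and $\mathbf O$ is the sum of $\mathbf{IC}$ and a skyscraper sheaf in degree four. The skyscraper is generated by
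$$\tau=[\delta_3+\delta_4,(1,0)]=x_1x_3+x_1x_4-x_3x_4-\hbar x_1.$$
Set $\hbar=0$. On the open stratum $\tau$ vanishes, giving $x_1x_3+x_1x_4=x_3x_4$. The map $\rho_1$ instead sends $\tau$ to $e_3e_4$, giving the Orlik–Terao relation $e_1e_3+e_1e_4=2e_3e_4$. The discrepancy between relations of these two kinds is the difficulty noted in [BP, Remark 5.3], and the twisted sector accounts for it.

## 4. Ring structures on the IC sheaf

We now determine when no correction is needed. Call a flat **regular** if its matroid is regular, that is, represented by a vector configuration all of whose bases generate the same lattice.

For a circuit $C$ with relation $\sum_{i\in C}c_ia_i=0$, the function $\sum c_ip_i$ is constant on $V$. Choose the sign of $c$ so that this constant is nonnegative, and let $C^\pm=\{i\mid\pm c_i>0\}$. The constant is zero exactly when $C$ lies in a flat. Writing $x_S=\prod_{i\in S}x_i$ and $y_S=\prod_{i\in S}(x_i-\hbar)$, put
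$$f_C=\begin{cases}\hbar^{-1}(x_{C^+}y_{C^-}-x_{C^-}y_{C^+})&\text{if }C\text{ lies in a flat},\\ x_{C^+}y_{C^-}&\text{otherwise.}\end{cases}$$
These two types of relation appear in [MP] and [HP], respectively. In the first case, $f_C$ reduces modulo $\hbar$ to
$$\bar f_C=\sum_{i\in C}\operatorname{sgn}(c_i)\,x_{C\smallsetminus\{i\}}.$$

**Theorem 4.1.** *For any rational arrangement $\mathcal H$, the following are equivalent.*

*(a) Every flat of $\mathcal H$ is regular.*

*(b) $\mathbf{IC}$ admits the structure of a commutative ring object in $D^b_{\mathbb T}(\mathfrak M)$.*

*(c) $\mathbf{IC}$ admits the structure of a ring object in $D^b_T(\mathfrak M)$.*

*(d) $\mathbf{IC}$ admits the structure of a ring object in $D^b(\mathfrak M)$.*

*(e) Any two elements of $\operatorname{Hom}^2_{D^b(\mathfrak M)}(\mathbf{IC},\mathbf{IC})$ commute.*

*When these conditions hold, the $\mathbb T$-equivariant and $T$-equivariant ring structures are unique, and*
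$$IH_{\mathbb T}^\bullet(\mathfrak M)\cong\mathbb R[\hbar][x_i\mid i\in I]\big/\langle f_C\mid C\text{ a circuit}\rangle.$$

**Remark 4.2.** By theorems of Tutte, a matroid representable over $\mathbb Q$ is regular if and only if it has no minor $U_{2,4}$ [Ox, §§6.5–6.6]. So (a) says that every interval of length two in $L$ has at most three intermediate elements.

Any three lines through the origin of a plane thus give a ring object, whether or not they are unimodular. Four distinct lines never do. In particular, there are four-dimensional symplectic quotients of vector spaces whose IC sheaves have no ring structure.

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) follow by forgetting equivariance. The key to the others is that multiplication by classes of degree two is determined before any product has been chosen.

### 4.1 Operators of degree two

**Lemma 4.3.** *Let $G$ be $\mathbb T$, $T$ or the trivial group, and let $U$ be a nonempty open set. For $k\le2$, evaluation at $1$ and restriction give isomorphisms*
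$$\operatorname{Hom}_G^k(\mathbf{IC}|_U,\mathbf{IC}|_U)\cong IH_G^k(U)\cong H_G^k(S_\varnothing).$$

**Proof.** Let $\mathbf B$ be $\mathbf{IC}$ or the constant sheaf. For $F\ne\varnothing$, the bounds (1.2) give $\operatorname{Hom}_G^k(j_F^*\mathbf B,j_F^!\mathbf{IC})=0$ for $k\le3$. Removing a closed stratum other than $S_\varnothing$ therefore leaves $\operatorname{Hom}_G^k(\mathbf B,\mathbf{IC})$ unchanged for $k\le2$. $\square$

So each $x\in H_G^2(S_\varnothing)$ extends uniquely to a class in $IH_G^2(U)$, and there is a unique operator $\theta_x$ with $\theta_x(1)=x$. We write $\theta_i=\theta_{x_i}$.

For any ring structure, left and right multiplication by $x$ both equal $\theta_x$. Left multiplications commute with right multiplications by associativity. This proves (d)$\Rightarrow$(e).

### 4.2 Regular flats

**Proposition 4.4.** *If $F$ is regular, then $\mathbf{IC}|_{U_F}$ has exactly one ring structure in $D^b_{\mathbb T}(U_F)$, and exactly one in $D^b_T(U_F)$. These are commutative, and every $f_C$ vanishes in $IH^\bullet_{\mathbb T}(U_F)$.*

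**Proof.** Any two rational representations of a regular matroid differ by a linear isomorphism and a rescaling of the vectors [BrLu]. Changing signs does not affect unimodularity. We can therefore choose positive rational multiples $b_i$ of $a_i$, for $i\in F$, all of whose bases generate one lattice. Extend this lattice, as a direct summand, to a full rational lattice $N$. Scale the remaining $a_i$ into $N$.

For this integral structure, $d(S)=1$ for all $S\subset F$. Hence $\nu_E=0$ for $\varnothing\ne E\le F$, and $\mathbf O|_{U_F}=\mathbf{IC}|_{U_F}$. Theorem 3.1 supplies a commutative product. Restricting to $S_\varnothing$ shows that $\phi(x_i)=x_i$.

For $E\le F$, the ring $Q_E$ is generated by $\hbar$ and the $x_i$. Indeed, given $[\kappa,\lambda]$, choose a vertex $\beta$ of the polytope
$$\Big\{\beta\ \Big|\ 0\le\beta_i\le\kappa_i,\ \sum\beta_ib_i=\lambda\Big\}.$$
The $b_i$ with $0<\beta_i<\kappa_i$ are independent and generate a saturated sublattice, so $\beta$ is integral. Then $[\kappa,\lambda]=\prod x_i^{\kappa_i-\beta_i}(x_i-\hbar)^{\beta_i}$.

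It follows that the classes $\gamma=\theta_{i_1}\cdots\theta_{i_k}(1)$ generate the cohomology of $\mathbf{IC}$ along every stratum of $U_F$, for either group. In any ring structure, associativity forces multiplication by $\gamma$ to be $\theta_{i_1}\cdots\theta_{i_k}$. Any two products thus agree on all strata, and they coincide by Lemma 1.2(b). (Uniqueness is deduced from generation in degree two in [BP, §5.5] as well.)

It remains to check that $\operatorname{ev}_pf_C=0$ whenever $F(p)\le F$. The monomial $x_{C^+}y_{C^-}$ is killed by $\operatorname{ev}_p$ as soon as some $c_ip_i$ is positive. This settles the case in which $C$ lies in no flat.

Suppose then that $\sum c_ip_i=0$. If $C\not\subset F(p)$, this sum has terms of both signs, so both monomials of $\hbar f_C$ are killed. If $C\subset F(p)$, unimodularity gives $\sum_{i\in C^+}b_i=\sum_{i\in C^-}b_i$, so the two monomials have the same image. Since $Q_{F(p)}$ has no $\hbar$-torsion, $\operatorname{ev}_pf_C=0$ in both cases. $\square$

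Now assume (a). The products on the sets $U_F$ agree on overlaps, by their uniqueness and Lemma 1.2(b). The Mayer–Vietoris sequence glues them, one open set at a time, to a morphism on $\mathfrak M$. The axioms and global uniqueness follow from Lemma 1.2(b). This proves (b) and the uniqueness statement.

The relations $f_C$ hold on every stratum, hence globally. We thus have a homomorphism from the ring in Theorem 4.1 to $IH^\bullet_{\mathbb T}(\mathfrak M)$.

Let $\Delta$ be the union of the broken circuit complexes of all flats. Modulo $\hbar$, the source is spanned by the monomials supported on faces of $\Delta$. These monomials remain independent in $IH_T^\bullet(\mathfrak M)$: restricting to an orbit in $S_F$ and applying $\rho_1$ sends those supported in $F$ to a basis of $R(F)$, and the others to zero.

By [BP, Theorem 2.7, Lemma 3.8 and Proposition 3.9], $IH_T^\bullet(\mathfrak M)$ is isomorphic as a graded vector space to the face ring of $\Delta$. In particular it vanishes in odd degrees, so $IH^\bullet_{\mathbb T}(\mathfrak M)$ is free over $\mathbb R[\hbar]$ with reduction $IH_T^\bullet(\mathfrak M)$. Our homomorphism is therefore an isomorphism modulo $\hbar$, and hence an isomorphism.

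### 4.3 The obstruction

Only (e)$\Rightarrow$(a) remains. We first restore equivariance.

**Lemma 4.5.** *If (e) holds, then the operators $\theta_i$ commute in $D^b_T(\mathfrak M)$.*

**Proof.** Let $\eta\in\operatorname{Hom}_T^4(\mathbf{IC},\mathbf{IC})$ be the commutator of two of them. On the union of the strata of rank at most one, $\mathbf{IC}$ is the constant sheaf, so $\eta$ vanishes there. The costalks along the other strata begin in degree at least six, by (1.2). Hence $\eta(1)=0$.

The $A$-module $IH_T^\bullet(\mathfrak M)$ is free, being a summand of the face ring of the matroid complex [BP, §§2.2 and 4.1]. So its reduction is $IH^\bullet(\mathfrak M)$. Choose classes $\gamma_k\in IH_T^2(\mathfrak M)$ lifting a basis of $IH^2(\mathfrak M)$. By Lemma 4.3, the $\theta_{\gamma_k}$ lift a basis of the non-equivariant group $\operatorname{Hom}^2(\mathbf{IC},\mathbf{IC})$.

By (e), $\eta$ vanishes non-equivariantly. It therefore has positive filtration in the spectral sequence
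$$H^a(BT)\otimes\operatorname{Hom}^b(\mathbf{IC},\mathbf{IC})\Rightarrow\operatorname{Hom}_T^{a+b}(\mathbf{IC},\mathbf{IC}).$$
Only $(a,b)=(2,2)$ and $(4,0)$ contribute. Thus $\eta=\sum_kg_k\theta_{\gamma_k}+g\cdot\operatorname{id}$ for some $g_k,g\in A$. Evaluating at $1$ gives $\sum g_k\gamma_k+g=0$. Since $1$ and the $\gamma_k$ belong to an $A$-basis, all the coefficients vanish. $\square$

**Proposition 4.6.** *If the $\theta_i$ commute in $D^b_T(\mathfrak M)$, then every flat is regular.*

**Proof.** Let $F$ be a flat of rank $r>0$, and assume inductively that all smaller flats are regular.

For a circuit $C\subset F$, consider the class $\bar f_C(\theta)(1)\in IH_T^\bullet(U_F)$. It vanishes off $S_F$, by Proposition 4.4 and Lemma 1.2(b). Its weight is $|C|-1\le r$, so it vanishes on all of $U_F$, by (1.2).

Now restrict to an orbit in $S_F$. The $T$-equivariant cohomology of $\mathbf{IC}$ along it is a free $A_F$-module in which $1\ne0$. For $i\notin F$, the operator $\theta_i$ is cup product with $x_i\in H_T^2(U_F)$, which acts by zero on the orbit. By Lemmas 1.1 and 4.3, $\sum_{i\in I}v_i\theta_i$ is multiplication by $v\in V_0$. Hence the ring
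$$X=\mathbb R[x_i\mid i\in F]\big/\langle\bar f_C\mid C\subset F\rangle$$
acts on the submodule that the $\theta_i$ generate from $1$, extending the action of $A_F$. So $A_F$ embeds in $X$, and $\dim X\ge r$.

We may therefore choose $S\subset F$ such that the complex points of $\operatorname{Spec}X$ with support exactly $S$ form a set of dimension at least $r$. Let $Y\subset\mathbb R^S$ be the span of the sign vectors $(\operatorname{sgn}c_i)$ of the circuits contained in $S$. At each of these points, the vector $(1/x_i)_{i\in S}$ is orthogonal to $Y$. Thus $\dim Y\le|S|-r$.

On the other hand, the fundamental circuits of a basis of $S$ show that $\dim Y\ge|S|-\operatorname{rk}S$. It follows that $\operatorname{rk}S=r$ and $\dim Y=|S|-r$.

If there were an $i\in F\smallsetminus S$, some circuit $C\subset S\cup\{i\}$ would contain $i$. Then $\bar f_C$ would have exactly one nonzero term at our points, which is impossible. Hence $S=F$.

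Consider the images of the $\delta_i$ in the $r$-dimensional space $\mathbb R^F/Y$. Every circuit of $F$ is dependent there. For every basis of $F$, the fundamental circuits express all the images as integer combinations of those indexed by that basis. So each basis remains a basis, and all bases generate the same lattice. This is a unimodular representation of the matroid of $F$. $\square$

This proves (e)$\Rightarrow$(a) and completes the proof of Theorem 4.1.
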